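\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lev}{\operatorname{lev}}

\title{On the Existence and Uniqueness of Infinite Reaction-Diffusion Processes with Several Species}
\author{Claude}
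\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct reaction-diffusion particle systems with several species on an infinite set of sites and show that they are determined by their rates. The reactions only have to satisfy a Lyapunov-type condition at a single site. This condition holds for the Brusselator, which settles a problem of M.-F.\ Chen, and we verify it for every weakly reversible mass-action network. On the lattice, uniqueness holds for initial states of linear growth and can fail for any larger power. We also obtain stationary laws for the Brusselator and for weakly reversible networks with outflows. The construction combines a cutoff, a tightness argument and the martingale problem.
\end{abstract}

\section{Introduction}

Reaction-diffusion processes are the basic microscopic model of a spatially extended chemical system. Molecules perform random walks on a countable set of sites and react at polynomial rates with the other molecules at their site. When there are infinitely many sites, it is not clear that these rules define a process. For one species, Chen \cite{Chen85} constructed the process on a weighted space of the type introduced by Liggett and Spitzer \cite{LS}. A rich theory has been built on this construction, see \cite{Chen04,DDL}.

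Chen's method needs a coupling under which the expected distance between two copies grows at most exponentially, uniformly in the initial states. With several species, one additional molecule may trigger the almost instantaneous conversion of arbitrarily many others. The standard example is the Brusselator
\begin{equation}\label{eq:bru}
0\to A,\qquad A\to B,\qquad 2A+B\to 3A,\qquad A\to 0 .
\end{equation}
On finitely many sites it is positive recurrent \cite{JWChen}, and martingale problems for infinite systems with several species were studied by Han \cite{Han}. Nevertheless, Chen \cite[Chapter 9]{Chen05} poses the construction of the infinite Brusselator as a Markov process as an open problem. We know of no later solution.

For a single site there has been decisive recent progress. Anderson and Kim \cite{AK} conjectured that every weakly reversible mass-action network is positive recurrent. Following the deterministic results \cite{OAI1,OAI2}, non-explosion and positive recurrence were proved by Cappelletti and Cuniberti \cite{CC} and by Peng et al.\ \cite{Peng}; see \cite{Aetal} for two species. These theorems also cover finitely many sites with symmetric migration, because such a system is again a finite weakly reversible network. They do not apply to infinite systems.

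In this article we prove existence, uniqueness and the strong Markov property for infinite systems under a Lyapunov-type condition on the reactions at one site. The result covers the Brusselator. It also covers every weakly reversible network, for any number of species, any order of the reactions, any rate constants and species-dependent migration. On the lattice we show that our growth condition for uniqueness has the optimal exponent, and we construct translation invariant stationary laws for the Brusselator and for weakly reversible networks with outflows.

Our starting point is the method by which Criens \cite{Criens} constructs semimartingales with unbounded characteristics: cut off the characteristics, prove tightness locally, remove the localization with a Lyapunov function, and identify the accumulation points through the martingale problem. No Lipschitz estimate is involved, which is why the method suits our problem. We add two ingredients. First, we prove the Lyapunov estimate for a whole scale of convex functions and for every solution. It then yields exponential moments, and these give uniqueness by an Osgood-type argument in the spirit of Yudovich \cite{Yud}. Second, we construct a suitable Lyapunov function for weakly reversible networks. Lyapunov functions for the one-site chain appear in \cite{CC}, and we do not claim one-site non-explosion as new. Migration, however, moves a site from one communicating class to another. We therefore need one function for all classes whose increments are bounded in every coordinate direction. Our construction borrows Rackoff's induction for covering problems \cite{Rackoff} and the communication heights used in simulated annealing \cite{Hajek}.

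We leave two questions open: ergodicity, and the existence of stationary laws for weakly reversible networks without outflows. We also claim no priority over \cite{Han} for the bare existence of a solution to the martingale problem of the Brusselator.

Section \ref{sec:main} contains the setting, the main results and their application to mass-action networks. Existence and uniqueness are proved in Section \ref{sec:proof}, the Lyapunov function is built in Section \ref{sec:wr}, and stationary laws are treated in Section \ref{sec:stat}. A geometric lemma is proved in the appendix.

\section{Formulation of the Main Results}\label{sec:main}

\subsection{The Mathematical Setting}

Let $S$ be a countable set of sites and let $d$ be the number of species. We write $|x|\triangleq\sum_i|x_i|$, $|x|_\infty\triangleq\max_i|x_i|$, and $e_1,\dots,e_d$ for the unit vectors. The space $\X\triangleq(\N^d)^S$ of configurations carries the product topology. Let $\Omega$ be the Skorokhod space of c\`adl\`ag paths $\R_+\to\X$, with coordinate process $X$ and its right-continuous filtration.

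The \emph{reactions} are described by a finite set $\Xi\subset\Z^d\setminus\{0\}$ and rates $q_\xi\colon\N^d\to\R_+$, $\xi\in\Xi$, such that $q_\xi(x)=0$ if $x+\xi\notin\N^d$. A site in state $x$ changes to $x+\xi$ at rate $q_\xi(x)$. For the \emph{migration}, each molecule of species $i$ jumps from $u$ to $v\neq u$ at rate $p_i(u,v)\ge0$. We set $p\triangleq\sum_ip_i$ and $p(u,u)\triangleq0$. The following condition is in force throughout.

\begin{condition}\label{c:mig}
\emph{Bounded migration:} There are a constant $M$ and weights $w_u>0$ with $\sum_uw_u=1$ such that for all $u\in S$
\[
\sum_vp(u,v)\le M,\qquad\sum_vp(v,u)\le M,\qquad\sum_vp(u,v)w_v\le Mw_u .
\]
\end{condition}

If the first two bounds hold, suitable weights always exist after doubling $M$: normalize $\sum_{n\ge0}(2M)^{-n}p^nw^0$ for any positive summable $w^0$. We define
\[
\|\eta\|\triangleq\sum_uw_u|\eta(u)|,\qquad
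K_{\lambda,a}\triangleq\Big\{\eta\in\X\colon\sum_uw_ue^{\lambda|\eta(u)|}\le a\Big\},\qquad
\X_*\triangleq\bigcup_{\lambda,a>0}K_{\lambda,a}.
\]
The sets $K_{\lambda,a}$ and $\{\|\eta\|\le a\}$ are compact.

Let $\cZ$ be the countable set of possible jumps. It consists of the vectors $\zeta=\xi\1_{\{u\}}$, with rate $\rho_\zeta(\eta)\triangleq q_\xi(\eta(u))$, and the vectors $\zeta=e_i\1_{\{v\}}-e_i\1_{\{u\}}$, $u\ne v$, with rate $\rho_\zeta(\eta)\triangleq p_i(u,v)\eta_i(u)$. For $\Lambda\subseteq S$ we cut off all jumps which involve a site outside $\Lambda$:
\[
\rho^\Lambda_\zeta\triangleq\rho_\zeta\1\{\operatorname{supp}\zeta\subseteq\Lambda\},\qquad
\cG^\Lambda f(\eta)\triangleq\sum_{\zeta\in\cZ}\rho^\Lambda_\zeta(\eta)\big(f(\eta+\zeta)-f(\eta)\big).
\]
Terms with rate zero are always omitted. A \emph{test function} is a function $f(\eta)=\1\{\eta|_F=\alpha\}$, where $F\subseteq S$ is finite and $\alpha\in(\N^d)^F$. For such $f$ all terms of $\cG^\Lambda f(\eta)$ vanish unless $\eta|_F$ lies in a fixed finite set. Since $p(v,u)\le Mw_v/w_u$, we get
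\begin{equation}\label{eq:Gf}
|\cG^\Lambda f(\eta)|\le C_f(1+\|\eta\|).
\end{equation}

\begin{definition}
Let $\|\eta\|<\infty$. A probability measure $P$ on $\Omega$ is a \emph{$\Lambda$-solution} started at $\eta$ if $P$-a.s.\ $X_0=\eta$ and $\int_0^t\|X_s\|ds<\infty$ for all $t$, and if
\[
f(X)-\int_0^\cdot\cG^\Lambda f(X_s)\,ds
\]
is a local $P$-martingale for every test function $f$. For $\Lambda=S$ we simply call $P$ a \emph{solution}.
\end{definition}

\subsection{Existence and Uniqueness Conditions}

For $\varphi\colon\N^d\to\R$ we set
\[
\cH\varphi(x)\triangleq\sum_{\xi\in\Xi}q_\xi(x)\big(e^{\varphi(x+\xi)-\varphi(x)}-1\big).
\]
By convexity of the exponential function,
\begin{equation}\label{eq:conv}
\cH(\lambda\varphi)\le\lambda\cH\varphi,\qquad\lambda\in[0,1].
\end{equation}

\begin{condition}\label{c:ly}
\emph{Lyapunov condition:} There are a function $\varphi\colon\N^d\to[1,\infty)$ and a constant $C$ such that for all $x$ and $i$
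\[
|x|\le C\varphi(x),\qquad|\varphi(x+e_i)-\varphi(x)|\le C,\qquad\cH\varphi(x)\le C\varphi(x).
\]
\end{condition}

\begin{theorem}\label{t:ex}
Assume Condition \ref{c:ly}. For every $\eta\in\X$ with $\|\eta\|<\infty$ there exists a solution started at $\eta$.
\end{theorem}

\begin{theorem}\label{t:un}
Assume Condition \ref{c:ly}. For every $\eta\in\X_*$ there is exactly one solution $P_\eta$ started at $\eta$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] For all finite sets $\Lambda_n\uparrow S$, the laws of the Markov chains with generators $\cG^{\Lambda_n}$ started at $\eta$ converge weakly to $P_\eta$.
\item[\textup{(ii)}] The map $\eta\mapsto P_\eta$ is weakly continuous on each $K_{\lambda,a}$.
\item[\textup{(iii)}] $P_\eta$-a.s.\ the process never leaves $\X_*$, and $(P_\eta)_{\eta\in\X_*}$ is a strong Markov family.
\end{enumerate}
\end{theorem}

\begin{remark}
By the \emph{lattice case} we mean that $S=\Z^\nu$, that the $p_i$ are translation invariant and of finite range, and that $w_u$ is proportional to $e^{-|u|}$. In this case
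\[
\X_*=\Big\{\eta\colon\sup_u\frac{|\eta(u)|}{1+|u|}<\infty\Big\}.
\]
\end{remark}

The next example shows that linear growth cannot be replaced by a larger power. It is justified in Section \ref{sec:example}.

\begin{example}\label{ex}
Take $S=\Z$ and two species $A,B$, which both jump from $u$ to $u-1$ at rate one. The only reaction is $A+B\to2B$, at rate $x_1x_2$. Condition \ref{c:ly} holds with $\varphi(x)=1+|x|$. Fix $\varepsilon>0$, and let $\eta(u)=(\lceil u^{1+\varepsilon}\rceil,0)$ for $u\ge1$ and $\eta(u)=0$ otherwise. Then there are two different solutions started at $\eta$.
\end{example}

\subsection{Application: Mass-Action Networks}

A \emph{network} is a finite list of reactions $y\to y'$, where $y\ne y'$ belong to $\N^d$, each with a rate constant $\kappa>0$. The reaction takes $x\ge y$ to $x-y+y'$ at rate $\kappa\prod_ix_i!/(x_i-y_i)!$. Its \emph{order} is $|y|$. We obtain $q_\xi$ by adding the rates of all reactions with $y'-y=\xi$. The network is \emph{weakly reversible} if for each reaction $y\to y'$ a chain of reactions $y'\to\dots\to y$ leads back.

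The following proposition is our main technical result. It provides a substitute for the total mass $|x|$ which the reactions increase at a bounded rate, however high their order is.

\begin{proposition}\label{p:wr}
Consider a weakly reversible network whose reactions have order at most $m$. For every $\varepsilon\in(0,1)$ there are a function $\varphi\colon\N^d\to\R$ and a constant $C_\varepsilon$ such that for all $x$ and $i$:
\begin{enumerate}
\item[\textup{(a)}] $\varphi(x)\ge1+|x|/2$ and $-(m+2)\le\varphi(x+e_i)-\varphi(x)\le1+\varepsilon$.
\item[\textup{(b)}] $\varphi(x)-\varphi(x-e_i)\ge1-\varepsilon$ whenever $x_i\ge\varepsilon|x|$ and $|x|\ge C_\varepsilon$.
\item[\textup{(c)}] $\cH\varphi(x)\le C_\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor}
The conclusions of Theorems \ref{t:ex} and \ref{t:un} hold, for all rate constants, in each of the following cases:
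\begin{enumerate}
\item[\textup{(i)}] There is $\theta\in(0,\infty)^d$ such that $\langle\theta,y'-y\rangle\le0$ for all reactions of order at least two. This includes the Brusselator \eqref{eq:bru}, with $\theta=(1,1)$.
\item[\textup{(ii)}] The network is weakly reversible, or arises from a weakly reversible network by adding reactions of order at most one.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\varphi$ has bounded increments, reactions of order at most one contribute at most a multiple of $1+|x|$ to $\cH\varphi(x)$. Hence Condition \ref{c:ly} holds with $\varphi(x)=1+\langle\theta,x\rangle$ in case (i), and with the function from Proposition \ref{p:wr} in case (ii).
\end{proof}

For a single site, non-explosion in case (i) is known, see \cite{Xu}. Our last result concerns the long-time behaviour.

\begin{theorem}\label{t:st}
In the lattice case, suppose that one of the following holds:
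\begin{enumerate}
\item[\textup{(i)}] The network is the Brusselator.
\item[\textup{(ii)}] The network consists of a weakly reversible network, the outflows $e_i\to0$ for all $i$, and possibly further reactions of order zero.
\end{enumerate}
Then $(P_\eta)_{\eta\in\X_*}$ has a translation invariant stationary law $\mu$, and $\int|\eta(0)|^k\mu(d\eta)<\infty$ for all $k$.
\end{theorem}

Case (ii) includes every weakly reversible network which already contains all outflows, since their rate constants can be split into two halves.

\section{Proof of Theorem \ref{t:ex} and Theorem \ref{t:un}}\label{sec:proof}

In this section we assume Condition \ref{c:ly}. Note that $\varphi(x)$ is comparable to $1+|x|$. The existence proof has three steps: approximation, tightness and identification of the limit. Uniqueness is proved afterwards.

\subsection{The Approximation Sequence}

Let $\Lambda$ be finite and set $V(\eta)\triangleq\sum_{u\in\Lambda}\varphi(\eta(u))$. The inequality $z\le e^z-1$ shows that $\cG^\Lambda V$ is bounded above by a multiple of $V$. The chain with generator $\cG^\Lambda$ therefore does not explode, and its law is a $\Lambda$-solution.

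In Sections \ref{sec:tight} and \ref{sec:mp} we consider sets $\Lambda_n\uparrow S$, not necessarily finite, and $\Lambda_n$-solutions $P^n$ started at $\eta^n$, where
\begin{equation}\label{eq:ui}
\eta^n\to\eta\text{ in }\X,\qquad\lim_{a\to\infty}\sup_n\sum_uw_u\big(|\eta^n(u)|-a\big)^+=0 .
\end{equation}
We show that $(P^n)$ is tight and that each accumulation point is a solution started at $\eta$. Theorem \ref{t:ex} follows by taking finite $\Lambda_n$ and $\eta^n=\eta$.

We first identify the jumps of an arbitrary $\Lambda$-solution.

\begin{lemma}\label{l:jumps}
Under a $\Lambda$-solution, a.s.\ all jumps of $X$ belong to $\cZ$. The number $N^\zeta_t$ of jumps of size $\zeta$ up to time $t$ has compensator $\int_0^t\rho^\Lambda_\zeta(X_s)ds$.
\end{lemma}

\begin{proof}
Let $F$ be finite, so that $X|_F$ is piecewise constant. For $\alpha\neq\alpha'$, integrating $\1\{X_{s-}|_F=\alpha\}$ against $\1\{X_s|_F=\alpha'\}$ counts the jumps from $\alpha$ to $\alpha'$. We apply the martingale problem and sum over $\alpha$. It follows that, for $b\neq0$, the jumps with $\Delta X|_F=b$ have intensity $\sum_{\zeta|_F=b}\rho^\Lambda_\zeta(X_s)$, which is locally integrable in $s$. In particular, no jump affects three sites.

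Now let $b\neq0$ be finitely supported and let $F\uparrow S$. The counting processes decrease to the number of jumps of size $b$. Their intensities decrease to $\rho_b^\Lambda(X_s)$ if $b\in\cZ$, and to zero otherwise.
\end{proof}

\subsection{Tightness of $(P^n)$}\label{sec:tight}

\subsubsection{The Lyapunov Estimate}

Call $g\in C^1(\R_+;\R_+)$ \emph{admissible} if $g'$ is positive and non-decreasing and $e^{-s}g'(s)$ is non-increasing. Examples are $g(s)=s$ and $g(s)=e^s$. Integrating $g'$ gives
\begin{equation}\label{eq:g}
g(s')-g(s)\le g'(s)\big(e^{s'-s}-1\big),\qquad s,s'\ge0 .
\end{equation}

\begin{lemma}\label{l:ly}
There is a constant $\beta$, depending only on $C$ and $M$, with the following property. Let $g$ be admissible, $\lambda\in(0,1]$, $\lambda_t\triangleq\lambda e^{-\beta t}$ and
\[
Y_t\triangleq\sum_uw_u\,g\big(\lambda_t\varphi(X_t(u))\big).
\]
Then, for every $\Lambda\subseteq S$, every $\Lambda$-solution $P$, and all $t,a>0$,
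\[
E^P[Y_t]\le Y_0,\qquad P\Big(\sup_{s\ge0}Y_s>a\Big)\le\frac{Y_0}{a}.
\]
\end{lemma}

\begin{proof}
Replacing $g'$ by $g'\wedge R$ preserves admissibility. By monotone convergence we may thus assume that $g'$ is bounded. Write $\varphi_u\triangleq\varphi(X_t(u))$, $g_u'\triangleq g'(\lambda_t\varphi_u)$ and $G_u(t)\triangleq g(\lambda_t\varphi_u)$.

We estimate the drift of $G_u$ with Lemma \ref{l:jumps}, \eqref{eq:conv} and \eqref{eq:g}. The reactions contribute at most $C\lambda_tg'_u\varphi_u$. A migration from or to $u$ increases $G_u$ by at most $\lambda_tg_u'(e^C-1)$, and such migrations have total rate at most $CM\varphi_u+C\sum_vp(v,u)\varphi_v$. Hence, for a constant $C_1=C_1(C,M)$, the drift is at most
\[
B_u(t)\triangleq\lambda_tg_u'\Big((C_1-\beta)\varphi_u+C_1\sum_vp(v,u)\varphi_v\Big).
\]
Since $g'$ is bounded, $\sum_uw_u|B_u(t)|$ is at most a multiple of $1+\|X_t\|$. Since $g'$ is non-decreasing, $g_u'\varphi_v\le g_u'\varphi_u+g_v'\varphi_v$. Condition \ref{c:mig} now gives
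\[
\sum_{u,v}w_up(v,u)g'_u\varphi_v\le2M\sum_uw_ug_u'\varphi_u .
\]
With $\beta\triangleq C_1(1+2M)$ we obtain $\sum_uw_uB_u(t)\le0$ whenever $\|X_t\|<\infty$.

Let $\tau$ be a bounded stopping time and $\tau_k\triangleq\tau\wedge\inf\{t\colon\int_0^t\|X_s\|ds\ge k\}$. As $G_u\ge0$, localization and Fatou's lemma yield
\[
E^P[G_u(\tau_k)]\le G_u(0)+E^P\Big[\int_0^{\tau_k}B_u(s)ds\Big].
\]
We multiply by $w_u$, sum over $u$ and let $k\to\infty$. This gives $E^P[Y_\tau]\le Y_0$, and in particular the first claim. For the second, stop when the right-continuous process $\sum_{u\in F}w_uG_u$ first exceeds $a$, and let the finite set $F$ increase to $S$.
\end{proof}

\subsubsection{The Lyapunov Estimate implies Tightness}

Lemma \ref{l:ly} with $g(s)=s$ shows that for every $T$
\begin{equation}\label{eq:cc}
\lim_{a\to\infty}\sup_nP^n\Big(\sup_{s\le T}\|X_s\|>a\Big)=0 .
\end{equation}
This is the compact containment condition. On $\{\|\eta\|\le a\}$ the total rate of the jumps which affect a finite set $F$ is bounded by a constant $c(F,a)$. So, for stopping times $\tau\le T$ and $\delta\le1$,
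\[
P^n\big(X|_F\text{ jumps in }(\tau,\tau+\delta]\big)\le c(F,a)\,\delta+P^n\Big(\sup_{s\le T+1}\|X_s\|>a\Big).
\]
Together with \eqref{eq:cc}, this verifies Aldous' criterion. Thus $(P^n)$ is tight, see \cite[Section 3.8]{EK}.

\subsection{Martingale Problem Argument}\label{sec:mp}

Passing to a subsequence, assume that $P^n\to P$. Then $P(X_0=\eta)=1$. By \eqref{eq:ui} there are numbers $a_j\geq0$ with $a_{j+1}\ge a_j+1$ and
\[
\sup_n\sum_uw_u\big(\varphi(\eta^n(u))-a_j\big)^+\le2^{-j}.
\]
Define $g$ by $g(0)=0$ and $g'(s)=1+\sum_j((s-a_j)^+\wedge1)$. It is admissible, because $0\le g''\le1\le g'$ a.e. It is also superlinear and satisfies $g(s)\le s+\sum_j(s-a_j)^+$. Lemma \ref{l:ly} yields
\begin{equation}\label{eq:ui2}
\sup_n\sup_{s\le T}\sum_uw_uE^{P^n}\big[g\big(e^{-\beta T}\varphi(X_s(u))\big)\big]<\infty .
\end{equation}
By Fatou's lemma, such a bound also holds under $P$. In particular, $E^P[\int_0^T\|X_s\|ds]<\infty$.

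Let $f$ be a test function depending on $F$, and let $F'\supseteq F$ be finite. As for \eqref{eq:Gf}, every $\Lambda\supseteq F'$ satisfies
\[
\big|\cG^\Lambda f-\cG^{F'}f\big|(\eta)\le C_f\Big(\sum_{u\in F}\sum_{v\notin F'}p(u,v)+\sum_{v\notin F'}w_v|\eta(v)|\Big).
\]
By \eqref{eq:ui2}, the expectation of the right-hand side at $\eta=X_s$ tends to zero as $F'\uparrow S$. This holds uniformly in $s\le T$ and uniformly over $P$ and all $P^n$. Furthermore, $\cG^{F'}f$ is continuous and bounded by a multiple of $1+\sum_{v\in F'}|\eta(v)|$. By \eqref{eq:ui2}, the variables $\cG^{F'}f(X_s)$ are uniformly integrable.

Let $s<t$ and let $Z$ be a bounded continuous function of finitely many $X_r$, $r\le s$. We choose all these times outside the countable set of fixed discontinuities of $P$. By \eqref{eq:Gf} and \eqref{eq:ui2} the local martingales in the definition of a solution are martingales, so
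\[
E^{P^n}\Big[Z\Big(f(X_t)-f(X_s)-\int_s^t\cG^{\Lambda_n}f(X_r)dr\Big)\Big]=0 .
\]
We replace $\cG^{\Lambda_n}$ by $\cG^{F'}$, let $n\to\infty$, and then let $F'\uparrow S$. This gives the same identity for $P$ and $\cG^S$. By right-continuity, $P$ is a solution. Theorem \ref{t:ex} is proved. \qed

\subsection{Uniqueness}

Let $\eta\in\X_*$, let $P$ be any solution started at $\eta$, and let $\Lambda_n\uparrow S$ be finite. We use Lemma \ref{l:jumps} and the Poisson representation of point processes \cite[Theorem II.7.4]{IW}. On an extension of the filtered space there are independent Poisson random measures $\Pi_\zeta$ on $\R_+^2$, with compensator $ds\,dz$, such that
\[
N^\zeta_t=\int_0^t\!\int_0^\infty\1\{z\le\rho_\zeta(X_{s-})\}\,\Pi_\zeta(ds,dz).
\]
From the same $\Pi_\zeta$ we construct, jump by jump, the chain $X^n$ with rates $\rho^{\Lambda_n}_\zeta$ started at $\eta$. Its law does not depend on $P$.

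Fix $T>0$. Lemma \ref{l:ly}, with $g=\exp$ and small $\lambda$, gives constants $\alpha,K>0$ such that
\begin{equation}\label{eq:exp}
\sum_vw_vE\big[e^{\alpha|X_s(v)|}+e^{\alpha|X^n_s(v)|}\big]\le K,\qquad s\le T,\ n\in\mathbb N.
\end{equation}
Set
\[
\sigma_u\triangleq\inf\{t\colon X_t(u)\ne X^n_t(u)\},\qquad D_n(t)\triangleq\sum_uw_uP(\sigma_u\le t)\in[0,1].
\]
At time $\sigma_u$, a point of some $\Pi_\zeta$ with $\zeta(u)\neq0$ is used by exactly one of the two processes. Hence
\[
P(\sigma_u\le t)\le\sum_{\zeta\colon\zeta(u)\ne0}E\Big[\int_0^{t\wedge\sigma_u}\big|\rho_\zeta(X_s)-\rho^{\Lambda_n}_\zeta(X^n_s)\big|ds\Big].
\]
For $u\in\Lambda_n$ the reactions do not contribute, because their rates agree before $\sigma_u$. The same is true for migrations from $u$ into $\Lambda_n$. Migrations from $v\in\Lambda_n$ to $u$ contribute only after $\sigma_v$. Summing over $u$, we get for $t\le T$
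\begin{equation}\label{eq:D}
D_n(t)\le\varepsilon_n+M\int_0^t\sum_vw_vE\big[(|X_s(v)|+|X^n_s(v)|)\1\{\sigma_v\le s\}\big]ds,
\end{equation}
where
\[
\varepsilon_n\triangleq\sum_{u\notin\Lambda_n}w_u+\int_0^T\sum_uw_uE[|X_s(u)|]\Big(\sum_{v\notin\Lambda_n}p(u,v)+M\1\{u\notin\Lambda_n\}\Big)ds .
\]
By dominated convergence, $\varepsilon_n\to0$.

For $a,R\ge0$ we have $a\le R+\alpha^{-1}e^{\alpha(a-R)}$. By \eqref{eq:exp}, the integrand in \eqref{eq:D} is thus at most $2RD_n(s)+\alpha^{-1}Ke^{-\alpha R}$. We take $R=\alpha^{-1}\log(1/D_n(s))$, or let $R\to\infty$ if $D_n(s)=0$, and obtain
\[
D_n(t)\le\varepsilon_n+C_2\int_0^t\omega(D_n(s))ds,\qquad\omega(z)\triangleq z\big(1+\log(1/z)\big),
\]
with $C_2$ independent of $n$. The function $\omega$ is increasing on $[0,1]$ and $\int_{0+}dz/\omega(z)=\infty$. Osgood's lemma yields $D_n(T)\to0$.

Thus $X^n\to X$ in probability, locally uniformly in time. This proves uniqueness and (i). Convergent sequences in $K_{\lambda,a}$ satisfy \eqref{eq:ui}, so (ii) follows from uniqueness and Sections \ref{sec:tight} and \ref{sec:mp} with $\Lambda_n=S$. In particular, $\eta\mapsto P_\eta$ is Borel on $\X_*$.

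The maximal inequality of Lemma \ref{l:ly} with $g=\exp$ shows that $X$ stays in $\X_*$. There are only countably many test functions. Hence, for a bounded stopping time $\tau$, the conditional law of $X_{\tau+\cdot}$ given the past is a.s.\ a solution started at $X_\tau$, as in \cite[Section 6.2]{SV}. By uniqueness it equals $P_{X_\tau}$. This proves (iii) and completes the proof of Theorem \ref{t:un}. \qed

\subsection{Justification of Example \ref{ex}}\label{sec:example}

Let $\Lambda_n=\{-n,\dots,n\}$. The chains started at $\eta$ have an accumulation point under which $B$ never appears. For a second solution, let $\eta^n$ be $\eta$ with one additional $B$ at site $n$. Then \eqref{eq:ui} holds. Let $P^n$ be the law of the chain started at $\eta^n$, and let $T_u$ be the first time at which site $u$ contains a $B$.

Put $n_u\triangleq u^{1+\varepsilon}/4$. Let $\gamma$ be the first time at which some site $u\in[u_0,n]$ has fewer than $n_u$ molecules. The molecules initially at these sites independently stay in place during $[0,1]$ with probability $e^{-1}>1/4$. By Chebyshev's inequality, $P^n(\gamma\le1)\le1/4$ for all $n\ge u_0$, provided $u_0$ is large.

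Between $T_u$ and $T_{u-1}\wedge\gamma$, the number $b\ge1$ of $B$-molecules at $u$ does not decrease. While $b\le n_u/2$ it increases at rate at least $bn_u/2$. Afterwards a $B$ jumps to $u-1$ at rate at least $n_u/2$. Therefore, for large $u_0$,
\[
E^{P^n}[T_{u_0}\wedge\gamma]\le\sum_{u>u_0}\frac{2(2+\log n_u)}{n_u}\le\frac14 .
\]
It follows that $P^n(T_{u_0}\le1)\ge1/2$. The set $\{T_{u_0}\le1\}$ is closed in $\Omega$, so the same bound holds for every accumulation point of $(P^n)$. \qed

\section{Proof of Proposition \ref{p:wr}}\label{sec:wr}

For $N>1$ and $x\in\R^d_+$ we define the \emph{exponent}
\[
\pi_N(x)\triangleq\Big(\frac{\log(x_i\vee1)}{\log N}\Big)_{i\le d}.
\]
We first correct the linear function $\langle r,x\rangle$ so that it becomes a Lyapunov function in the region where $\pi_N(x)$ is close to $r$. Then we glue these local functions together.

\subsection{Communication Heights}

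Fix $r\in[0,1]^d$ and put $H(x)\triangleq\langle r,x\rangle$. A \emph{transition} $e\colon x\to x'$ is an application of a reaction $y\to y'$ to a state $x\ge y$, so that $x'=x-y+y'$. Its \emph{level} is $\lev(e)\triangleq H(x-y)$. A \emph{path} is a finite, possibly empty, sequence of consecutive transitions. Adding $x-y$ to a chain $y'\to\dots\to y$ gives the following fact, which is our only use of weak reversibility:
\begin{equation}\label{eq:back}
\text{there is a path from $x'$ to $x$ all of whose levels equal $\lev(e)$.}
\end{equation}
The \emph{cost} of a path ending in $z$ is the maximum of $H(z)+1$ and the levels of its transitions. Let $h(x)$ be the infimum of the costs of all paths starting in $x$, and put $b\triangleq h-H$. Considering the empty path and the first transition of any other path, we see that $-m\le b\le1$.

The next proof adapts Rackoff's argument \cite{Rackoff} to the real-valued quantity $H$.

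\begin{lemma}\label{l:rack}
There is a number $L$ such that, for every $x$, the infimum $h(x)$ is attained by a path of length at most $L$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,d\}$ define $I$-paths in the same way, but with states in $\Z^d$, requiring non-negativity and $x_i\ge y_i$ only for $i\in I$. We show by induction on $|I|$ that there is $L_I$ with the following property: every $I$-path can be replaced by an $I$-path with the same starting point, no larger cost and length at most $L_I$. The lemma follows, since only finitely many paths of bounded length start in $x$.

Let $L'\ge1$ be an integer which bounds $L_{I'}$ for all $I'\subsetneq I$. Let $x^0,\dots,x^n$ be a shortest $I$-path from $x^0$ among those of cost at most $c$. We make three observations.

First, $c-1<H(x^k)\le c+m$ for $k<n$. The lower bound holds because we could otherwise stop at $x^k$. The upper bound holds because the next level is at most $c$.

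Second, if $j<k$ and $x^j|_I=x^k|_I$, then $H(x^k)<H(x^j)$. Otherwise we could omit the reactions between $j$ and $k$ without increasing the cost.

Third, if $x^k_i\ge mL'$ for some $i\in I$, then $n-k\le L'$. Indeed, the remaining path can be replaced by an $(I\setminus\{i\})$-path of length at most $L'$, and this is automatically an $I$-path.

By the third observation, for $k<n-L'$ the vectors $x^k|_I$ take at most $Q\triangleq(mL')^{|I|}$ values. Split these indices into blocks of $Q+1$ consecutive ones. In each complete block some value is repeated. Between the two visits $H$ drops by at least $\delta_0$, where $\delta_0>0$ is a lower bound for the positive values of $H$ on $\{z\in\Z^d\colon|z|\le2mQ\}$. By the first two observations, a given value can play this role in at most $(m+1)/\delta_0$ blocks. Hence
\[
n\le L'+(Q+1)\big(1+Q(m+1)/\delta_0\big).\qedhere
\]
\end{proof}

We collect some consequences. By Lemma \ref{l:rack}, $b$ takes finitely many values. So there is $\delta\in(0,1]$ such that for every transition $x\to x'$
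\begin{equation}\label{eq:gap}
h(x')=h(x)\quad\text{or}\quad|h(x')-h(x)|\ge\delta .
\end{equation}
Translating optimal paths gives
\begin{equation}\label{eq:mono}
h(x+z)\le h(x)+H(z)\ \text{ for }z\in\N^d,\qquad h(x+e_i)=h(x)+r_i\ \text{ if }x_i\ge mL .
\end{equation}
For a transition $e\colon x\to x'$ let $\lambda(e)\triangleq\lev(e)-h(x)$. By \eqref{eq:back} we have $h(x')\le\lev(e)\vee h(x)$, that is,
\begin{equation}\label{eq:up}
h(x')-h(x)\le\lambda(e)^+ .
\end{equation}

\subsection{Ranking the States of Equal Height}

We define sets $A_0\subset A_1\subset\cdots$, starting with $A_0\triangleq\{b=1\}$. A transition $e\colon x\to x'$ is an \emph{$n$-exit} if $x\notin A_n$, $\lambda(e)\le0$, and either $h(x')<h(x)$ or $x'\in A_n$. If there is no $n$-exit, we stop. Otherwise let $\lambda_n\le0$ be the smallest value of $\lambda(e)$ among the $n$-exits. It exists because $\lambda$ takes finitely many values. We obtain $A_{n+1}$ by adding to $A_n$ the starting points of all $n$-exits with $\lambda(e)=\lambda_n$.

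\begin{lemma}\label{l:rank}
The construction stops at a finite index $n_*$, and $A_{n_*}=\N^d$. If $e\colon x\to x'$ satisfies $h(x')=h(x)$, $x\in A_n$ and $x'\notin A_n$, then $\lambda(e)\ge\lambda_n$.
\end{lemma}

\begin{proof}
We first show by induction that
\begin{equation}\label{eq:upward}
x\in A_n,\quad z\in\N^d,\quad b(x+z)=b(x)\quad\Longrightarrow\quad x+z\in A_n .
\end{equation}
This is clear for $n=0$. For the step to $n+1$ we may assume that $x\in A_{n+1}\setminus A_n$ and $x+z\notin A_n$. Take an $n$-exit $e\colon x\to x'$ with $\lambda(e)=\lambda_n$. Its translate $x+z\to x'+z$ has the same value of $\lambda$. By \eqref{eq:mono} and \eqref{eq:up},
\[
h(x'+z)\le h(x')+H(z)\le h(x)+H(z)=h(x+z).
\]
If one of the inequalities is strict, the translate is an $n$-exit. Otherwise $x'\in A_n$ and $b(x'+z)=b(x')$. Then $x'+z\in A_n$, and the translate is again an $n$-exit. Thus $x+z\in A_{n+1}$.

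If the construction never stopped, we could pick $x^n\in A_{n+1}\setminus A_n$ for all $n$. Since $b$ takes finitely many values, Dickson's lemma gives $j<k$ with $x^j\le x^k$ and $b(x^j)=b(x^k)$. By \eqref{eq:upward}, $x^k\in A_{j+1}\subseteq A_k$, a contradiction.

Next, consider a path which starts in some $z\notin A_n$, has levels at most $h(z)$, and ends in $A_n\cup\{h<h(z)\}$. By \eqref{eq:up}, $h\le h(z)$ along the path. Hence the transition by which it first enters this set is an $n$-exit from a state of height $h(z)$.

An optimal path from any state $z$ ends in $A_0\cup\{h<h(z)\}$. As there are no $n_*$-exits, we get $A_{n_*}=\N^d$. For the last claim we may assume $\lambda(e)\le0$. We apply the previous paragraph to the path \eqref{eq:back} and find an $n$-exit $e'$ with $\lambda(e')=\lambda(e)$. Thus $\lambda(e)\ge\lambda_n$.
\end{proof}

\begin{lemma}\label{l:local}
Let $\varepsilon\in(0,1)$. There are a number $\epsilon(r)\in(0,\varepsilon]$ and functions $\varphi_{r,N}$ with $h\le\varphi_{r,N}\le h+\varepsilon$ such that, for all sufficiently large $N$ and all $x\in\N^d$,
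\[
|\pi_N(x)-r|_\infty<\epsilon(r)\quad\Longrightarrow\quad\cH\varphi_{r,N}(x)\le1 .
\]
\end{lemma}

\begin{proof}
Put $\vartheta\triangleq\delta/(3n_*+2)$, $c\triangleq(\varepsilon\wedge\frac\delta2)/(n_*+1)$, $\epsilon(r)\triangleq\varepsilon\wedge\frac{\vartheta}{2m}$ and
\[
\varphi_{r,N}(x)\triangleq h(x)+c\sum_{n<n_*}N^{\lambda_n-3n\vartheta}\,\1\{x\notin A_n\}.
\]
The added term lies in $[0,\varepsilon\wedge\frac\delta2]$. Below, constants do not depend on $x$ or $N$.

Let $|\pi_N(x)-r|_\infty<\epsilon(r)$. For a transition $e\colon x\to x'$ by a reaction $y\to y'$, let $q(e)$ be its rate and put $\Delta(e)\triangleq\varphi_{r,N}(x')-\varphi_{r,N}(x)$. The rate is comparable to $N^{\langle\pi_N(x),y\rangle}$, and $\langle r,y\rangle=-b(x)-\lambda(e)$. So, for large $N$,
\begin{equation}\label{eq:rate}
N^{-b(x)-\lambda(e)-\vartheta}\le q(e)\le N^{-b(x)-\lambda(e)+\vartheta}.
\end{equation}
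The increments $\Delta(e)$ are uniformly bounded, so $e^{\Delta(e)}-1$ is comparable to $\Delta(e)$.

Let $k$ be the smallest index with $x\in A_k$. There are three types of transitions from $x$.
\begin{itemize}
\item If $h(x')<h(x)$, then $\Delta(e)\le-\delta/2$ by \eqref{eq:gap}.
\item If $h(x')=h(x)$, only the indices $n\ge k$ with $x'\notin A_n$ contribute positively to $\Delta(e)$. For these, $\lambda_n\le\lambda(e)$ by Lemma \ref{l:rank}. Hence $\Delta(e)\le N^{\lambda(e)-3k\vartheta}$.
\item If $h(x')>h(x)$, then $\lambda(e)\ge\delta\ge3k\vartheta$ by \eqref{eq:gap} and \eqref{eq:up}.
\end{itemize}
By \eqref{eq:rate}, the positive terms of $\cH\varphi_{r,N}(x)$ add up to at most
\begin{equation}\label{eq:pos}
C'N^{-b(x)-(3k-1)\vartheta}.
\end{equation}
If $k=0$, then $b(x)=1$. Since $\vartheta\le1/2$, the bound \eqref{eq:pos} is at most one for large $N$.

If $k\ge1$, there is a $(k-1)$-exit $e\colon x\to x'$ with $\lambda(e)=\lambda_{k-1}$. Either $h(x')<h(x)$, or $h(x')=h(x)$ and $x'\in A_{k-1}$. In both cases $\Delta(e)\le-cN^{\lambda_{k-1}-3(k-1)\vartheta}$. By \eqref{eq:rate}, this transition contributes at most $-c'N^{-b(x)-(3k-2)\vartheta}$, with $c'>0$. For large $N$ this outweighs \eqref{eq:pos}.
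\end{proof}

\subsection{Gluing the Local Functions}

Let $J$ be a non-empty finite index set. A \emph{label} is a function
\[
\ell(N,x)=\langle r,x\rangle+c(N),\qquad N>1,\ x\in\R_+^J,
\]
where $r\in[0,1]^J$ is its \emph{slope} and $c(N)$ is a finite sum of powers $N^s$ with $s>0$. Its \emph{degree} is the largest of these $s$, and zero if the sum is empty.

Let $\cF$ be a finite family of labels. We call $\ell\in\cF$ \emph{active} at $\pi\in[0,1]^J$ if there are $N_n\to\infty$ and $x^n\in\R^J_+$ with
\[
\pi_{N_n}(x^n)\to\pi,\qquad\max_{\ell'\in\cF}\ell'(N_n,x^n)-\ell(N_n,x^n)\le N_n^{o(1)}.
\]
Let $\epsilon\colon[0,1]^J\to(0,\infty)$ be an arbitrary function. We call $\cF$ \emph{accurate} at $\pi$ if $|\pi-r|_\infty<\epsilon(r)$ for the slope $r$ of each label which is active at $\pi$.

\begin{lemma}\label{l:geo}
For every $\epsilon$ and every $t\in(0,1]$ there is a finite family of labels, with degrees less than $t$ and slopes in $[0,t]^J$, which contains the label $t|x|$ and is accurate at all $\pi$ with $|\pi|_\infty=t$.
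\end{lemma}

Piecewise affine confinement of this kind goes back to Craciun's programme \cite{Craciun} and, to our understanding, underlies \cite{OAI1,OAI2}. We claim no priority for the lemma. A proof is given in Appendix \ref{app}.

Fix $\varepsilon\in(0,1/5)$. Let $\cF$ be the family from Lemma \ref{l:geo} for $J=\{1,\dots,d\}$, $t=1$ and the function $\epsilon$ from Lemma \ref{l:local}. For $k\ge2$ set
\[
N_k\triangleq2^k,\qquad a_k\triangleq1-\frac1k,\qquad B_k\triangleq\sum_{2\le i<k}\frac{N_i}{i(i+1)},\qquad l_k(s)\triangleq a_ks-B_k .
\]
For a label $\ell=\langle r,\cdot\rangle+c$ in $\cF$ we define
\[
\psi_{k,\ell}\triangleq a_k\big(\varphi_{r,N_k}+c(N_k)\big)-B_k,
\]
and we put
\[
W\triangleq\sum_{k\ge2}\sum_{\ell\in\cF}e^{\psi_{k,\ell}},\qquad\varphi\triangleq\log W+m+1 .
\]
Since $|x|$ belongs to $\cF$ and all degrees are less than one, there are constants $C'$ and $\gamma<1$ with
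\begin{equation}\label{eq:sand}
l_k(|x|)-m\le\max_{\ell\in\cF}\psi_{k,\ell}(x)\le l_k(|x|)+C'N_k^\gamma .
\end{equation}
Let $N_{j-1}<|x|\le N_j$ with $j\ge2$. From $l_{k+1}(s)-l_k(s)=(s-N_k)/(k(k+1))$ we get
\begin{equation}\label{eq:lines}
l_k(|x|)\le l_j(|x|)-\frac{N_{k\vee j}}{4(k\vee j)^2}\qquad\text{if }|k-j|\ge2 .
\end{equation}
As the $l_k$ are increasing, \eqref{eq:sand} and \eqref{eq:lines} show that $W$ is finite everywhere. The term $k=2$ gives $\varphi(x)\ge1+|x|/2$. By \eqref{eq:mono} and $-m\le b\le1$, all increments $\psi_{k,\ell}(x+e_i)-\psi_{k,\ell}(x)$ lie in $[-(m+2),1+\varepsilon]$. The same is then true for $\varphi$. This proves (a).

Call $(k,\ell)$ \emph{relevant} at $x$ if $|k-j|\le1$ and
\[
\ell(N_k,x)\ge\max_{\ell'\in\cF}\ell'(N_k,x)-(\log N_k)^2 .
\]
An irrelevant term with $|k-j|\le1$ is at most $\exp(m+2-\frac12(\log N_k)^2)\,W(x)$. Together with \eqref{eq:sand} and \eqref{eq:lines}, this shows that the total share of the irrelevant terms in $W(x)$ decays faster than any power of $|x|$.

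For large $|x|$, every relevant pair satisfies
\begin{equation}\label{eq:close}
|\pi_{N_k}(x)-r|_\infty<\epsilon(r),
\end{equation}
where $r$ is the slope of $\ell$. Otherwise, since $|x|/N_k\in[1/4,2]$, a subsequence would produce a label which is active at a point $\pi$ with $|\pi|_\infty=1$ and $|\pi-r|_\infty\ge\epsilon(r)$. This contradicts the accuracy of $\cF$.

We have
\[
\cH\varphi=\sum_{k,\ell}\frac{e^{\psi_{k,\ell}}}{W}\,\cH\psi_{k,\ell}.
\]
For large $|x|$, relevant pairs satisfy $\cH\psi_{k,\ell}(x)\le1$, by \eqref{eq:close}, Lemma \ref{l:local} and \eqref{eq:conv}. For all other pairs, $|\cH\psi_{k,\ell}(x)|$ is at most a fixed multiple of $(1+|x|)^m$. Hence $\cH\varphi\le2$ outside a finite set, which proves (c).

Finally, let $x_i\ge\varepsilon|x|$ and let $|x|$ be large. For a relevant pair, \eqref{eq:close} gives $r_i\ge1-2\varepsilon$. By \eqref{eq:mono},
\[
\psi_{k,\ell}(x)-\psi_{k,\ell}(x-e_i)\ge a_k(r_i-\varepsilon)\ge1-4\varepsilon .
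\]
Therefore $W(x-e_i)/W(x)\le e^{-(1-4\varepsilon)}+o(1)$ as $|x|\to\infty$, and so $\varphi(x)-\varphi(x-e_i)\ge1-5\varepsilon$ for large $|x|$. Replacing $\varepsilon$ by $\varepsilon/5$ gives (b). \qed

\section{Proof of Theorem \ref{t:st}}\label{sec:stat}

Let $\Lambda_n\uparrow\Z^\nu$ be finite sets containing the origin, and let $X^n$ be the chain with generator $\cG^{\Lambda_n}$ started at the empty configuration. Let $R\ge1$ bound the range of the migration. We first prove that
\begin{equation}\label{eq:mom}
\sup_n\sup_{t\ge0}E\big[|X^n_t(0)|^k\big]<\infty,\qquad k\in\mathbb N .
\end{equation}

\subsection{Moment Bounds for the Brusselator}

We follow individual molecules. A molecule is born by $0\to A$, changes its type by $A\to B$, and dies by $A\to0$. In the reaction $2A+B\to3A$, a uniformly chosen $B$ at the site becomes an $A$.

Each molecule has a \emph{stage} $j\in\{0,\dots,4\}$. A $B$ at a site in state $x$ has stage $x_1\wedge2$, an $A$ has stage $3$, and a dead molecule has stage $4$. There are constants $c_0,C_0>0$ such that, in every configuration, the stage of a living molecule increases at rate at least $c_0$ and decreases at rate at most $C_0$. Indeed, it is increased by a birth at its site in stages $0$ and $1$, by its own conversion in stage $2$, and by its death in stage $3$. It can decrease only if the molecule jumps, if it turns into a $B$, or if its site loses an $A$ while $x_1\le2$.

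Put $v_j\triangleq1-\gamma^{4-j}$. For small $\gamma\in(0,1)$, the drift of $v$ in stage $j\le3$ is at most
\[
-\gamma^{3-j}\big(c_0(1-\gamma)-C_0\gamma\big)\le-c\le-cv_j
\]
for some $c>0$. Since $v_4=0$ and $v_j\ge1-\gamma$ for $j\le3$, a molecule reaches age $s$ with probability at most $e^{-cs}/(1-\gamma)$, given the history up to its birth. Its number of jumps up to age $s$ is dominated by a Poisson variable with mean $Ms$.

Let $Z_{u,i}$ be the number of molecules which are born at $u$ during $(t-i-1,t-i]$ and are alive at the origin at time $t$. The two bounds above give
\[
E[Z_{u,i}]\le C'\min\big(e^{-ci},\,e^{2M(i+1)-|u|/R}\big)\le C''e^{-c'(i+|u|)}
\]
for some $c'>0$. Moreover, $Z_{u,i}$ is at most the number of births at $u$ in this period, which is Poisson with bounded mean. By the Cauchy--Schwarz inequality,
\[
\|Z_{u,i}\|_{L^k}\le C_k\,P(Z_{u,i}\ge1)^{1/(2k)}.
\]
This is summable over $u\in\Z^\nu$ and $i\in\N$, uniformly in $n$ and $t$. Minkowski's inequality gives \eqref{eq:mom}.

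\subsection{Moment Bounds for Networks with Outflows}

Let $\kappa$ be the smallest rate constant of the outflows. Take $\varphi$ from Proposition \ref{p:wr} for the weakly reversible part, with $\varepsilon$ to be chosen. Below, $C'$ denotes constants which do not depend on $\varepsilon$, and no constant depends on $n$.

For $x_i\ge1$ put $\partial_i\varphi(x)\triangleq\varphi(x)-\varphi(x-e_i)$. By (a) and (b), after enlarging $C_\varepsilon$,
\begin{equation}\label{eq:loss}
x_i\big(1-\partial_i\varphi(x)\big)\le(m+3)\varepsilon|x|+C_\varepsilon .
\end{equation}
Set $z_u\triangleq e^{-\varepsilon|u|/R}$, $Y(\eta)\triangleq\sum_{u\in\Lambda_n}z_u\varphi(\eta(u))$ and $f\triangleq e^{\varepsilon Y}$. By (c) and \eqref{eq:conv}, the weakly reversible reactions at $u$ contribute at most $\varepsilon z_uC_\varepsilon$ to $\cG^{\Lambda_n}f/f$. The reactions of order zero contribute at most $C'\varepsilon z_u$.

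An outflow of species $i$ at $u$ changes $Y$ by $-z_u\partial_i\varphi(\eta(u))$. By (a), a migration of species $i$ from $u$ changes $Y$ by at most
\[
z_u\big(e^\varepsilon(1+\varepsilon)-\partial_i\varphi(\eta(u))\big).
\]
In both cases $|\Delta Y|\le C'z_u$, so that $e^{\varepsilon\Delta Y}-1\le\varepsilon\Delta Y+C'\varepsilon^2z_u$. Using \eqref{eq:loss} and enlarging $C_\varepsilon$ again, we obtain
\[
\frac{\cG^{\Lambda_n}f(\eta)}{f(\eta)}\le\varepsilon\sum_{u\in\Lambda_n}z_u\big(C_\varepsilon+(C'\varepsilon-\kappa)|\eta(u)|\big).
\]
Choose $\varepsilon$ with $C'\varepsilon\le\kappa/2$. Since $\varphi(x)\le\varphi(0)+2|x|$ and $\sum_uz_u<\infty$, there are positive constants with
\[
\cG^{\Lambda_n}f\le(c_1-c_2Y)f\le c_3-f .
\]
Hence $E[f(X_t^n)]\le f(0)+c_3$, which is bounded in $n$. As $f(\eta)\ge e^{\varepsilon|\eta(0)|/2}$, this gives \eqref{eq:mom}.

\subsection{Passage to a Stationary Law}

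Let $P_0$ be the solution started at the empty configuration, and set $\mu_T\triangleq T^{-1}\int_0^TP_0(X_t\in\cdot)\,dt$. By uniqueness, $\mu_T$ is translation invariant. By Theorem \ref{t:un}(i), \eqref{eq:mom} and Fatou's lemma, every moment of $|\eta(0)|$ under $\mu_T$ is bounded in $T$. Hence the compact sets
\[
K_a\triangleq\{\eta\colon|\eta(u)|\le a(1+|u|)\text{ for all }u\}
\]
satisfy
\[
\sup_T\mu_T(K_a^c)\le C'\sum_u\big(a(1+|u|)\big)^{-\nu-1}\to0\qquad\text{as }a\to\infty .
\]
Along a sequence $T_j\to\infty$, the measures $\mu_{T_j}$ therefore converge weakly to a translation invariant law $\mu$. It obeys the same bounds and is carried by $\X_*$.

Let $f\in C_b(\X)$ and $f_t(\eta)\triangleq E^{P_\eta}[f(X_t)]$. By Theorem \ref{t:un}(ii), $f_t$ is continuous on each $K_a$. By Tietze's theorem it agrees there with a continuous function on $\X$ bounded by $\|f\|_\infty$. Letting $a\to\infty$, we conclude that $\int f_t\,d\mu_{T_j}\to\int f_t\,d\mu$. By the Markov property,
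\[
\Big|\int f_t\,d\mu_T-\int f\,d\mu_T\Big|\le\frac{2t\|f\|_\infty}{T}.
\]
Thus $\int f_t\,d\mu=\int f\,d\mu$, and $\mu$ is stationary. \qed

\appendix
\section{Proof of Lemma \ref{l:geo}}\label{app}

We use three elementary facts. Activity is preserved when we pass to a subfamily containing the label. It is also preserved when the same function is added to all labels. Finally, by a diagonal argument, the set where a label is active is closed, so the set where a family is accurate is open.

Let $(\mathrm S_J)$ be the statement of the lemma for the index set $J$. Let $(\mathrm C_J)$ be the following statement: for every $\epsilon$ and every $t\in(0,1]$ there is a non-empty finite family of labels, with degrees less than $t$ and slopes in $[0,t]^J$, which is accurate on all of $[0,t]^J$. The next two steps prove both statements by induction on $|J|$.

\medskip\noindent
\emph{Step 1: If $(\mathrm C_I)$ holds for all non-empty $I\subsetneq J$, then $(\mathrm S_J)$ holds.}
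Let $\cF_0$ consist of the label $t|x|$, which we attach to $I=\emptyset$, and put $s_0\triangleq0$. For $k=1,\dots,|J|-1$ we proceed as follows. Choose $s_k\in(s_{k-1},t)$ with $t-s_k<\epsilon(r)$ for all slopes $r$ in $\cF_{k-1}$. For each $I\subset J$ with $|I|=k$, apply $(\mathrm C_I)$ with $s_k$ in place of $t$ and with the function $r'\mapsto\epsilon(r',t,\dots,t)$, where the coordinates outside $I$ equal $t$. Add $t\sum_{i\notin I}x_i+N^{s_k}$ to the resulting labels. Together they form $\cF_k$. For $k\ge1$, a label in $\cF_k$ attached to $I$ satisfies
\begin{equation}\label{eq:label}
\ell(N,x)-t|x|=(1+o(1))N^{s_k}-\sum_{i\in I}(t-r_i)x_i,\qquad t-r_i\ge t-s_k>0\ \text{ for }i\in I .
\end{equation}

Let $\cF\triangleq\bigcup_k\cF_k$. Suppose that $\ell\in\cF_k$, attached to $I$ and with slope $r$, is active at $\pi$, where $|\pi|_\infty=t$. Comparing $\ell$ with $t|x|$ in \eqref{eq:label} shows that $\pi_i\le s_k$ for $i\in I$. The accuracy of the family attached to $I$ then gives $|\pi_i-r_i|<\epsilon(r)$ for $i\in I$.

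Now let $i\notin I$, so that $r_i=t$. If $k=|J|-1$, then $\pi_i=t$. Otherwise we claim that $\pi_i\ge s_{k+1}$. If not, \eqref{eq:label} shows that any label attached to $I\cup\{i\}$ exceeds $\ell$ by $(1+o(1))N^{s_{k+1}}$ along the sequence witnessing activity, which is impossible. Hence $|\pi_i-r_i|\le t-s_{k+1}<\epsilon(r)$. So $\cF$ is accurate at $\pi$.

\medskip\noindent
\emph{Step 2: $(\mathrm S_J)$ implies $(\mathrm C_J)$.}
For $s\in(0,t]$ let $\cF^s$ be the family from $(\mathrm S_J)$ with $s$ in place of $t$. By openness and compactness there is $\delta_s\in(0,s)$ such that $\cF^s$ is accurate whenever $|\pi|_\infty$ lies in $U_s\triangleq(s-\delta_s,s+\delta_s)$. We can also arrange that all its degrees are less than $s-\delta_s$. Let $\cF^0$ consist of the zero label, and put $U_0\triangleq(-\epsilon(0),\epsilon(0))$.

Choose a minimal finite cover of $[0,t]$ by these intervals. Its centres are $0=t_0<\dots<t_n$, since only $U_0$ contains zero. By minimality, the endpoints are ordered in the same way as the centres, and consecutive intervals overlap. Pick $u_j\in U_{t_{j-1}}\cap U_{t_j}\cap(t_{j-1},t_j)$ for $1\le j\le n$, and put $u_0\triangleq0$ and $u_{n+1}\triangleq t$. Then $[u_j,u_{j+1}]\subset U_{t_j}$ for all $j$.

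Add $\sum_{j<i\le n}N^{u_i}$ to all labels of $\cF^{t_j}$, and let $G_j$ be the maximum of the resulting group of labels. Let $\cF$ be the union of these groups. Its degrees are less than $t$. For $j\ge1$ the degrees of $\cF^{t_{j-1}}$ and $\cF^{t_j}$ are less than $u_j$. So, uniformly in $x$,
\[
G_j(N,x)-G_{j-1}(N,x)=(t_j-t_{j-1})|x|-(1+o(1))N^{u_j}.
\]
Suppose that a label of the $j$-th group is active at $\pi\in[0,t]^J$. Comparing $G_j$ with its neighbours shows that $u_j\le|\pi|_\infty\le u_{j+1}$. Thus $\cF^{t_j}$ is accurate at $\pi$, and the slope $r$ of the label satisfies $|\pi-r|_\infty<\epsilon(r)$. \qed

\end{document}
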